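\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{An Elementary Construction of Short Laws for Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbf F}_2}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We give a short proof that $\Sym(n)$ satisfies a non-trivial law of length
at most $\exp(C\log(n)^4)$, which contains a theorem of Kozma and Thom. The
proof avoids the classification of finite simple groups and quotes no
diameter bound. The deepest fact it assumes is Bochert's nineteenth-century
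estimate for the minimal degree of a doubly transitive group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The most obvious word that vanishes on the symmetric group $\Sym(n)$ is
$a^{\operatorname{lcm}(1,\dots,n)}$. Its length is exponential in $n$, and
with one letter nothing shorter is possible. A second letter helps because a
commutator vanishes as soon as one of its entries does. It is then enough to
find a short list of short words such that every pair of permutations kills
some word on the list.

\begin{definition}
A word $w$ in the free group $\F=\langle a,b\rangle$ is a \emph{law} for a
group $G$ if $w(\sigma,\tau)=1$ for all $\sigma,\tau\in G$. We write $|w|$
for the length of $w$, and $\alpha(n)$ for the least length of a non-trivial
law for $\Sym(n)$.
\end{definition}

The list $a,a^2,a^3,\dots$, continued up to the largest order of a
permutation, leads to the bound $\alpha(n)\le\exp(C\sqrt{n\log n})$ of
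Bou-Rabee and McReynolds \cite{BM}. (Throughout, $C$ stands for a large
absolute constant, not always the same one.) Kozma and Thom
\cite[Theorem 1.3]{KT} proved the far stronger estimate
\begin{equation}\label{eq:KT}
\alpha(n)\le\exp\left(C\log(n)^4\log\log(n)\right).
\end{equation}
Their argument rests on Liebeck's structure theorem for primitive groups and
on the diameter bound of Helfgott and Seress \cite{HS}. Both depend on the
classification of finite simple groups (CFSG). We prove \eqref{eq:KT} with
neither of them, and the double logarithm disappears on the way.

\begin{theorem}\label{main}
For all $n\ge2$ we have $\alpha(n)\le\exp\left(C\log(n)^4\right)$.
\end{theorem}

The two deep inputs are replaced by two short arguments.
\begin{itemize}
\item Primitive groups need not be classified. Every permutation of $n$
points has a power, with exponent at most $n$, in a given point stabilizer,
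so a law for the stabilizer is enough. Unless the group is doubly transitive,
the law already needed for imprimitive groups will do (Lemma \ref{stab}).
\item Suppose that any $m$ points are fixed by a non-identity element given
by a short word. Then slightly longer words act $k$-transitively, with $k$
almost as large as $m$ (Lemma \ref{transitive}). Together with a pigeonhole
argument, this gives the following bound.
\end{itemize}

Let $\diam(\sigma,\tau)$ be the least $L$ such that every element of
$\langle\sigma,\tau\rangle$ equals $w(\sigma,\tau)$ for some $w$ with
$|w|\le L$.

\begin{theorem}\label{diameter}
If $n\ge2$ and $\sigma,\tau$ generate $\Alt(n)$ or $\Sym(n)$, then
$\diam(\sigma,\tau)\le\exp\left(C\log(n)^4\right)$.
\end{theorem}

Several ideas are borrowed. From \cite{KT} we keep the use of random words to
find long cycles, and the induction through wreath products. The plan of
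Section \ref{sec:diam}, in which two steps alternate, is that of \cite{HS},
and Lemma \ref{fix} is a version of the ``creation'' step there. The use of
random walks on tuples comes from Babai, Beals and Seress \cite{BBS}. We
depart from \cite{HS}, and from Helfgott's later treatment \cite{H}, in Lemma
\ref{transitive}. Those papers use Babai's splitting lemma \cite{B}, which
gives stabilizers with large orbits only, and they need CFSG and an induction
on $n$ to control the resulting subgroups. Lemma \ref{transitive} gives full
transitivity, so that no such subgroups arise. It is inspired by the
principle that symmetry forces sharp thresholds \cite{FK,BK}.

Our contribution is the proof, since better bounds have recently become
available. Buci\'c, He and Ku\v{c}er\'ak have proved a polynomial bound for
the diameter of $\Alt(n)$; see \cite[Theorem A.17]{XR}. This is the
hypothesis under which Kozma and Thom, again using CFSG, obtain
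$\alpha(n)\le n^{C\log\log n}$ \cite[Theorem 1.4]{KT}. We know the polynomial
bound only as it is quoted in \cite{XR}, and cannot say whether its proof
shares ideas with Section \ref{sec:diam}. Xu and Regan \cite{XR} use it, in
an argument of over a hundred pages, to construct identities of length
$\exp(C\log(n)^2)$ that contain no inverse letters. In the other direction,
Beker, Mili\'cevi\'c and Mrazovi\'c \cite{BMM} show that
$\alpha(n)\ge\frac52n-C$.

Permutations act on the right, and $u^h=h^{-1}uh$. To \emph{fix} a set always
means to fix each of its points. A set of permutations is
\emph{$k$-transitive} if any $k$-tuple of distinct points is taken to any
other by one of its members.

\section{Combining group laws}

We need two standard operations on words. Versions of the first appear in
\cite{Ha,KM,KT}, and a version of the second in \cite{KT}.

\begin{lemma}\label{words}
\leavevmode
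\begin{enumerate}
\item[i)] Given non-trivial $v_1,\dots,v_N\in\F$, there is a non-trivial word
of length at most $8N^3\max|v_i|$ that vanishes at every pair at which some
$v_i$ vanishes.
\item[ii)] The group $\Sym(p)\wr\Sym(q)$ has a non-trivial law of length at
most $3\alpha(p)\alpha(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that non-trivial elements of $\F$ have cyclic centralizers, and that
two non-commuting elements freely generate a free group. If $v\ne1$, then $v$
fails to commute with some $v'\in\{v^a,v^b\}$, since otherwise its
centralizer would be a non-trivial cyclic normal subgroup of $\F$.

i) If $u,v\ne1$, then one of $[u,v]$ and $[u,v']$ is non-trivial. It vanishes
wherever $u$ or $v$ does, and has length at most $8\max(|u|,|v|)$. Combine
the $v_i$ in pairs in this way, for $\lceil\log_2N\rceil$ rounds.

ii) Let $u$ and $v$ be shortest non-trivial laws for $\Sym(p)$ and $\Sym(q)$.
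On the wreath product, $v$ and $v'$ take values in $\Sym(p)^q$. So the
non-trivial word $u(v,v')$ is a law, of length at most $|u|(|v|+2)$.
\end{proof}

\section{Random walks}

Let $\omega_\ell\in\F$ be a product of $\ell$ independent factors, each equal
to $1$ with probability $1/2$ and to each of $a^{\pm1},b^{\pm1}$ with
probability $1/8$. The following estimate is well known, compare \cite{DS}.

\begin{lemma}\label{mixing}
Let a finite group $G=\langle\sigma,\tau\rangle$ act transitively on a set
$Z$ with $|Z|\ge2$, and put $D=\min\{|Z|^3,\diam(\sigma,\tau)^2\}$. Then for
all $z,z'\in Z$,
\[
\left|\Prob\left(z^{\omega_\ell(\sigma,\tau)}=z'\right)-\frac1{|Z|}\right|
\le\exp\left(-\frac{\ell}{8D}\right).
\]
\end{lemma}

\begin{proof}
The transition matrix is symmetric and positive semidefinite. So the left
side is at most $\lambda^\ell$, where $\lambda$ is the largest eigenvalue on
the functions of sum zero. A corresponding real unit eigenvector $\varphi$
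satisfies
\[
8(1-\lambda)=\|\varphi-\sigma\varphi\|^2+\|\varphi-\tau\varphi\|^2 .
\]
Let $\delta$ be the larger of these two norms. We must show that
$\delta^2\ge1/D$. Two values of $\varphi$ differ by at least $|Z|^{-1/2}$,
and the two points are fewer than $|Z|$ steps apart, so
$\delta\ge|Z|^{-3/2}$. Also, the mean of $\|\varphi-g\varphi\|^2$ over
$g\in G$ is $2$, while $\|\varphi-g\varphi\|\le\delta\diam(\sigma,\tau)$ for
every $g$. Hence $\delta\ge1/\diam(\sigma,\tau)$.
\end{proof}

\section{Transitivity and diameter}\label{sec:diam}

In this section $n$ is sufficiently large, $\Omega=\{1,\dots,n\}$, and
$\sigma,\tau$ generate $\Alt(n)$ or $\Sym(n)$. We set
$B(L)=\{w(\sigma,\tau)\mid |w|\le L\}$ and
\[
\eta=\frac1{\log(n)^2},\qquad t=\lceil20\log(n)^3\rceil,\qquad L_0=n^{4t}.
\]
The first lemma passes from fixing points to transitivity, and loses a
proportion $\eta$ of the points. The second passes back, and gains $3\eta$.

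\begin{lemma}\label{transitive}
Let $m<n$ and $1\le k\le(1-\eta)m$. If every set of at most $m$ points is
fixed by a non-identity element of $B(L)$, then $B(2k(L+2L_0))$ is
$k$-transitive.
\end{lemma}

\begin{proof}
For distinct points $x,y$ and $Z\subseteq\Omega$, consider the permutations
that send $x$ to $y$ and fix $Z\setminus\{x,y\}$. Let $g_{x,y}(Z)=1$ if
$B(L)$ contains one of them, and $f_{x,y}(Z)=1$ if $B(L+2L_0)$ contains none
of them. Both functions are $0$ otherwise.

It suffices to find a $k$-element set $X=\{x_1,\dots,x_k\}$ with
$f_{x,y}(X)=0$ for all $x\ne y$. Indeed, any $k$-tuple of distinct points can
then be taken to $(x_1,\dots,x_k)$ by $k$ elements of $B(L+2L_0)$, the $i$-th
of which corrects the $i$-th entry and fixes $x_1,\dots,x_{i-1}$.

Put $p=k/n$ and $q=m/n$. Choose random sets $X\subseteq Y\subseteq\Omega$ by
placing each point, independently, in $X$ with probability $p$ and in
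$Y\setminus X$ with probability $q-p$. Given $x\ne y$, define
\[
\Phi(h)=\E\left[f_{x,y}(X)\,g_{x^h,y^h}(Y^h)\right],\qquad h\in\Sym(n).
\]
Then $\Phi$ vanishes on $B(L_0)$: if $u$ witnesses $g_{x^h,y^h}(Y^h)=1$, then
$huh^{-1}$ witnesses $f_{x,y}(X)=0$. On the other hand, the mean
$\overline\Phi$ of $\Phi$ over $\Sym(n)$ satisfies
\begin{equation}\label{eq:mean}
\overline\Phi\ge n^{-2}\,\Prob\left(f_{x,y}(X)=1,\ |Y|\le m\right).
\end{equation}
To see this, fix $Y$ with $|Y|\le m$, take $h$ uniform, and condition on
$Z=(Y\setminus\{x,y\})^h$. Then $(x^h,y^h)$ is a uniform pair of distinct
points outside $Z$. Some non-identity element of $B(L)$ fixes $Z$, and it
sends $x^h$ to $y^h$ with probability at least $n^{-2}$.

To compare these two facts, we expand $\Phi$. The functions
\[
\chi^p_T(Z)=\prod_{z\in T}\frac{1_Z(z)-p}{\sqrt{p(1-p)}},
\qquad T\subseteq\Omega,
\]
form an orthonormal basis for the distribution of $X$, and the $\chi^q_T$
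form one for that of $Y$. By independence, $\E[\chi^p_T(X)\chi^q_{T'}(Y)]$ is
$0$ if $T\ne T'$ and $\rho^{|T|}$ if $T=T'$, where
\[
\rho=\sqrt{\frac{p(1-q)}{q(1-p)}}\le\sqrt{1-\eta}.
\]
Expanding $f_{x,y}$ in the first basis and $g_{x^h,y^h}$ in the second gives
\[
\Phi(h)=\sum_{T\subseteq\Omega}\rho^{|T|}\,
\widehat f_{x,y}(T)\,\widehat g_{x^h,y^h}(T^h).
\]
By Cauchy--Schwarz and Parseval, the terms with $|T|\ge t-1$ contribute at
most $\rho^{t-1}\le n^{-9}$ in absolute value, for every $h$. There are at
most $n^t$ other terms. Each is at most $1$ in absolute value and depends
only on the images under $h$ of $t$ points. By Lemma \ref{mixing}, applied to
$t$-tuples of distinct points, the means of their sum for uniform $h$ and for
$h=\omega_{L_0}(\sigma,\tau)$ differ by at most
$n^{2t}\exp(-n^t/8)\le n^{-9}$. Since $\Phi$ vanishes on $B(L_0)$, we get
$\overline\Phi\le3n^{-9}$.

Now sum \eqref{eq:mean} over all pairs. The probability that $|Y|\le m$ and
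some $f_{x,y}(X)$ equals $1$ is at most $3n^{-5}$. But
$\Prob(|X|=k,\,|Y|=m)\ge(n+1)^{-2}$, because a multinomial distribution with
integer means is largest at its mean. So the required set $X$ exists.
\end{proof}

\begin{lemma}\label{fix}
Let $\log(n)^3\le k<n$ and $m=\lceil(1+3\eta)k\rceil$. Suppose that $B(L)$ is
$(k+1)$-transitive and that $\diam(\sigma,\tau)>9nL$. Then $m<n$, and every
set of at most $m$ points is fixed by a non-identity element of $B(3nL)$.
\end{lemma}

\begin{proof}
First, every non-identity $u\in B(2L)$ moves more than $k$ points. Otherwise,
by $k$-transitivity, $B(4L)$ contains all conjugates of $u$ in $\Sym(n)$. If
$u$ moves $x$ and fixes $y$, then $u^{-1}u^{(x\,y)}=(x^u\,y)(x\,y)$ is a
$3$-cycle. So $B(8L)$ contains all $3$-cycles, and $B(8nL)\supseteq\Alt(n)$,
contrary to the assumption on the diameter.

Let $R$ be any set of $k$ points and $\Delta=\Omega\setminus R$. Choose a set
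$H\subseteq B(L)$ of $k!$ elements that preserve $R$ and induce all its
permutations. By the first paragraph, distinct members of $H$ differ on
$\Delta$. In particular $k\le n/2$, so $m<n$.

Next we find $s_1,\dots,s_r\in B(nL)$, with $r\le4\log n$, that fix $R$ and
generate a group transitive on $\Delta$. We use random subproducts, as in
\cite{BLS}. By $(k+1)$-transitivity there are $g_1,\dots,g_{n-k}\in B(L)$
that fix $R$ and send a chosen point $z\in\Delta$ to each of the points of
$\Delta$. Let $s=g_1^{e_1}\cdots g_{n-k}^{e_{n-k}}$, with independent uniform
$e_i\in\{0,1\}$. A non-empty proper subset of $\Delta$ is preserved by $s$
with probability at most $1/2$: take the last $g_i$ that does not preserve
it, and condition on all exponents except $e_i$. So if the elements chosen so
far generate a group with $c>1$ orbits on $\Delta$, some $s$ preserves at
most half of these orbits, and adjoining it leaves at most $3c/4$ orbits.
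After at most $4\log n$ steps one orbit remains.

Now let $T\subseteq\Delta$ be any set of $m-k\le4\eta k$ points. For
$h\in H$, record the point $z^h$ and the restrictions of $s_1^h,\dots,s_r^h$
to $T$. The number of possible records is at most
\[
n^{1+r|T|}\le n\exp(16k)<k!,
\]
so two distinct $h,h'\in H$ have the same record. The elements
$s_i^h(s_i^{h'})^{-1}$ lie in $B(3nL)$ and fix $R\cup T$. If they were all
trivial, then $hh'^{-1}$ would commute with every $s_i$. As it fixes $z$, it
would fix $\Delta$, which is impossible. Since $R\cup T$ is an arbitrary set
of $m$ points, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diameter}]
Small $n$ are absorbed in the constant. The group $\langle\sigma,\tau\rangle$
is transitive on the at most $n^t$ tuples of $t$ distinct points, so $B(L_0)$
is $t$-transitive. Suppose that $B(L)$ is $(k+1)$-transitive, with
$L\ge L_0$ and $t\le k+1\le n$, and that $\diam(\sigma,\tau)>9nL$. By Lemmas
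\ref{fix} and \ref{transitive}, $B(n^3L)$ is $k'$-transitive, where
\[
n>k'=\lfloor(1-\eta)(1+3\eta)k\rfloor\ge(1+\eta)(k+1);
\]
here we used $\eta k\ge\log n$. This step can be repeated at most
$\log(n)/\log(1+\eta)\le2\log(n)^3$ times. Hence
\[
\diam(\sigma,\tau)\le9n\cdot n^{6\log(n)^3}L_0
\le\exp\left(C\log(n)^4\right).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We begin with the two facts that take the place of Liebeck's theorem. The end
of the first proof is a form of a classical argument of Jordan.

\begin{lemma}\label{stab}
Let $n\ge4$, and let $v$ be a law for every $\Sym(p)\wr\Sym(q)$ with
$p,q\ge2$ and $pq\le n$. Let $G\le\Sym(\Omega)$ be transitive but not doubly
transitive, with $|\Omega|\le n$. Then $v$ is a law for each point stabilizer
$G_x$.
\end{lemma}

\begin{proof}
The word $v$ is a law for all transitive imprimitive groups of degree at most
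$n$, and for all groups of degree at most $n/2$. Moreover, a law can be
checked orbit by orbit. So if the lemma fails, then $G$ is primitive, and
$G_x$ acts primitively on an orbit $\Gamma$ of size greater than $n/2$. In
addition, the kernel $K$ of the action of $G_x$ on $\Omega\setminus\Gamma$ is
non-trivial. Being normal in $G_x$, it is transitive on $\Gamma$.

Each stabilizer $G_y$ has a unique orbit $\Gamma(y)$ of size greater than
$n/2$, and $|\Gamma(y)|=|\Gamma|$. If $y\notin\Gamma$, then $K\le G_y$, so
$\Gamma(y)=\Gamma$. If $y\in\Gamma$, then $\Gamma(y)\ne\Gamma$, because
$y\notin\Gamma(y)$. Thus $\Omega\setminus\Gamma$ is a fibre of the
equivariant map $y\mapsto\Gamma(y)$, and hence a block for $G$. By
primitivity it equals $\{x\}$, so $G$ is doubly transitive, a contradiction.
\end{proof}

For doubly transitive groups we use Bochert's theorem: \emph{in a doubly
transitive group of degree $m$ that does not contain $\Alt(m)$, every
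non-identity element moves at least $m/8$ points.} It is proved by an
elementary count, see \cite[Theorem 5.4A]{DM}. The following deduction is due
to Babai and Seress \cite{BS}.

\begin{lemma}\label{order}
In a doubly transitive group of degree $m$ that does not contain $\Alt(m)$,
every element has order at most $m^8$.
\end{lemma}

\begin{proof}
Let $g$ have order $N$, and let $p^j>1$ be the exact power of a prime $p$
dividing $N$. The element $g^{N/p}$ moves at least $m/8$ points, and each of
them lies on a cycle of $g$ of length divisible by $p^j$. So the product,
over all points, of the length of the cycle through that point is at least
$N^{m/8}$. It is also at most $m^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large. Let $d(n)$ be the maximum of $\diam(\sigma,\tau)$ over all
pairs that generate $\Alt(m)$ or $\Sym(m)$ for some $m\le n$, and put
\[
M(n)=\max\{\alpha(p)\alpha(q)\mid p,q\ge2,\ pq\le n\}.
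\]
Lemma \ref{words} gives a non-trivial word $v$, with $|v|\le24n^6M(n)$, that
satisfies the hypothesis of Lemma \ref{stab}. We construct a list of
non-trivial words such that, whenever $m\le n$ and
$G=\langle\sigma,\tau\rangle\le\Sym(m)$ is transitive, some word on the list
vanishes at $(\sigma,\tau)$.

\smallskip
Case i): $m\le n/2$, or $G$ does not contain $\Alt(m)$. Then
$v(\sigma^i,\tau^j)=1$ for some $1\le i,j\le n^8$. Indeed, if $m\le n/2$,
take $i=j=1$. Otherwise, if $G$ is doubly transitive, take the orders of
$\sigma$ and $\tau$ and use Lemma \ref{order}. If it is not, take $i,j\le n$
with $\sigma^i,\tau^j\in G_x$ and use Lemma \ref{stab}. We put all $n^{16}$
words $v(a^i,b^j)$ on the list. They are non-trivial, since $a^i$ and $b^j$
do not commute, and have length at most $n^8|v|$.

\smallskip
Case ii): $m>n/2$ and $G$ contains $\Alt(m)$. Here we argue as in \cite{KT}.
Cycles of length $m$ or $m-1$ make up a proportion at least $1/n$ of $G$. Let
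$\ell=n^2d(n)^2$. Since $\exp(-n^2/8)\le1/(2\cdot n!)$, Lemma \ref{mixing}
with $Z=G$ shows that $\omega_\ell(\sigma,\tau)$ is such a cycle with
probability at least $1/(2n)$. The probability that $n^3$ independent copies
of $\omega_\ell$ all fail is at most $\exp(-n^2/2)$, and there are at most
$n\cdot n!^2<\exp(n^2/2)$ triples $(m,\sigma,\tau)$. So one choice of $n^3$
words serves all of them. For each non-trivial word $w$ in this choice, we put
$w,w^2,\dots,w^n$ on the list. These are at most $n^4$ words, of length at
most $n^3d(n)^2$.

\smallskip
Apply Lemma \ref{words}\,i) to the list. For any $\sigma,\tau\in\Sym(n)$, the
resulting word acts trivially on each orbit of $\langle\sigma,\tau\rangle$,
so it is a law for $\Sym(n)$. The list has at most $n^{17}$ members, and
therefore
\begin{equation}\label{eq:rec}
\alpha(n)\le n^{70}\max\left\{d(n)^2,\,M(n)\right\}.
\end{equation}
Theorem \ref{diameter} and the next lemma, with $\gamma=4$, complete the
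proof.
\end{proof}

\begin{lemma}\label{recursion}
Let $\gamma\ge2$. If $d(n)\le\exp(C\log(n)^\gamma)$ for all $n\ge2$, then
there is a constant $K$ such that $\alpha(n)\le\exp(K\log(n)^\gamma)$ for all
$n\ge2$.
\end{lemma}

\begin{proof}
Let \eqref{eq:rec} hold for $n\ge n_0\ge4$, and take $K\ge2C+200$ so large
that the claim holds for $n<n_0$. Let $n\ge n_0$. If $p,q\ge2$ and $pq\le n$,
then
\[
\log(p)^\gamma+\log(q)^\gamma\le\log(n/2)^{\gamma-1}\log(n)
\le\log(n)^\gamma-\log(2)\log(n).
\]
By induction, $\log M(n)\le K\log(n)^\gamma-70\log(n)$. The same bound holds
for $2\log d(n)$ by the choice of $K$. Now use \eqref{eq:rec}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:rec} does not use Section \ref{sec:diam}. If one
quotes the polynomial diameter bound of Buci\'c, He and Ku\v{c}er\'ak
instead, then Lemma \ref{recursion} applies with $\gamma=2$ and gives
$\alpha(n)\le\exp(C\log(n)^2)$. (The bound passes from $\Alt(n)$ to $\Sym(n)$
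because the even elements of $B(3)$ generate $\Alt(n)$.)
\end{remark}

\section{A consequence for the divisibility function}

For $1\ne w\in\F$, consider the least index of a subgroup of $\F$ that does
not contain $w$. The divisibility function $D_{\F}(n)$ is the maximum of this
index over $|w|\le n$. As in \cite{KT}, short laws make it large.

\begin{theorem}
For all large $n$ we have $D_{\F}(n)\ge\exp\left((\log(n)/C)^{1/4}\right)$.
\end{theorem}

\begin{proof}
Take $C$ from Theorem \ref{main}, and let $k$ be the integer part of the
right side. Then $\Sym(k)$ has a non-trivial law $w$ with $|w|\le n$. It acts
trivially on the cosets of every subgroup of index at most $k$, and so
belongs to every such subgroup. Hence $D_{\F}(n)\ge k+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L. Babai, \emph{On the order of doubly transitive permutation
groups}, Invent. Math. \textbf{65} (1982), 473--484.

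\bibitem{BBS} L. Babai, R. Beals and \'A. Seress, \emph{On the diameter of
the symmetric group: polynomial bounds}, Proc. 15th ACM-SIAM Symposium on
Discrete Algorithms (2004), 1108--1112.

\bibitem{BLS} L. Babai, E. M. Luks and \'A. Seress, \emph{Fast management of
permutation groups I}, SIAM J. Comput. \textbf{26} (1997), 1310--1342.

\bibitem{BS} L. Babai and \'A. Seress, \emph{Element order versus minimal
degree in permutation groups: an old lemma with new applications},
arXiv:1401.0489.

\bibitem{BMM} A. Beker, L. Mili\'cevi\'c and R. Mrazovi\'c, \emph{A note on
the shortest law for the symmetric group}, arXiv:2607.08557.

\bibitem{BM} K. Bou-Rabee and D. B. McReynolds, \emph{Asymptotic growth and
least common multiples in groups}, Bull. Lond. Math. Soc. \textbf{43} (2011),
1059--1068.

\bibitem{BK} J. Bourgain and G. Kalai, \emph{Influences of variables and
threshold intervals under group symmetries}, Geom. Funct. Anal. \textbf{7}
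(1997), 438--461.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Comparison techniques for
random walk on finite groups}, Ann. Probab. \textbf{21} (1993), 2131--2156.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate
Texts in Mathematics 163, Springer, 1996.

\bibitem{FK} E. Friedgut and G. Kalai, \emph{Every monotone graph property
has a sharp threshold}, Proc. Amer. Math. Soc. \textbf{124} (1996),
2993--3002.

\bibitem{Ha} U. Hadad, \emph{On the shortest identity in finite simple groups
of Lie type}, J. Group Theory \textbf{14} (2011), 37--47.

\bibitem{H} H. A. Helfgott, \emph{Growth in linear algebraic groups and
permutation groups: towards a unified perspective}, arXiv:1804.03049.

\bibitem{HS} H. A. Helfgott and \'A. Seress, \emph{On the diameter of
permutation groups}, Ann. of Math. \textbf{179} (2014), 611--658.

\bibitem{KM} M. Kassabov and F. Matucci, \emph{Bounding the residual
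finiteness of free groups}, Proc. Amer. Math. Soc. \textbf{139} (2011),
2281--2286.

\bibitem{KT} G. Kozma and A. Thom, \emph{Divisibility and laws in finite
simple groups}, Math. Ann. \textbf{364} (2016), 79--95; arXiv:1403.2324.

\bibitem{XR} C. Xu and K. Regan, \emph{Superpolylogarithmic lower bound for
the separating words problem}, arXiv:2612.21244.

\end{thebibliography}

\end{document}
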